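\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lu}{\underline{u}}
\newcommand{\uu}{\overline{u}}
\newcommand{\Gb}{\overline{\Gamma}}
\numberwithin{equation}{section}

\begin{document}
\title[Spacelikeness estimates and prescribed curvature]{Spacelikeness estimates and entire hypersurfaces of prescribed curvature in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper contains three results on the equation $\s_k(\ka)=\psi(X,\nu)$ in Minkowski space, for $2\le k\le n$. First, we show that a $k$-convex graph is uniformly spacelike near every point from which no light ray in the graph runs to the future boundary. The bound uses only the $L^q$ norm of $\s_k$, $q>n/k$, and for $k<n$ the threshold $n/k$ cannot be lowered. This is a fully nonlinear counterpart of the gradient estimate of Bartnik and Simon. Second, we construct entire solutions with arbitrary $C^2$ data at null infinity for every continuous $\psi$ satisfying $c(1+|x|)^{-a}\nu_{n+1}^{-b}\le\psi\le\Lambda(x)\nu_{n+1}^k$ with $2a+b<k$. No monotonicity, convexity or derivative bound is imposed on $\psi$. The solutions are locally uniformly spacelike viscosity solutions, and they can be taken smooth if $\psi$ is smooth and $k=2$, $n-2$ or $n-1$. Last, we prove that the exponents in both growth conditions are optimal.
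\end{abstract}
\maketitle

\section{Introduction}

Write $\R^{n,1}$ for $\R^{n+1}$ with the metric $dx_1^2+\cdots+dx_n^2-dx_{n+1}^2$, and $\Hn$ for its future unit hyperboloid. A function $u$ on a convex subset of $\R^n$ is \emph{weakly spacelike} if its Lipschitz constant is at most one, and \emph{uniformly spacelike} if this constant is less than one. Where $|Du|<1$, the graph $\{X=(x,u(x))\}$ has the future unit normal
\[
\nu=V\,(Du,1),\qquad V=\frac1{\sqrt{1-|Du|^2}}.
\]
We also regard $V=\nu_{n+1}$ as a function on $\Hn$. Let $\ka[u]$ be the vector of principal curvatures, $\s_j$ the elementary symmetric polynomials, and $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$. Our subject is the equation
\begin{equation}\label{eq}
\s_k(\ka[u])=\psi(X,\nu),\qquad 2\le k\le n,
\end{equation}
together with the condition
\begin{equation}\label{asym}
u(x)-|x|-\varphi(x/|x|)\to0\quad\text{as }|x|\to\infty.
\end{equation}

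The corresponding problem for constant mean curvature was solved by Treibergs \cite{T}. Gauss curvature was treated by Li \cite{LiA}, Guan--Jian--Schoen \cite{GJS} and Bayard--Schn\"urer \cite{BaSc}. Scalar curvature was treated by Bayard \cite{Ba2} and Bayard--Seppi \cite{BaSe}, using the Dirichlet theory of \cite{Ba1,U}. Wang--Xiao \cite{WX} constructed convex solutions with constant $\s_k$. Our starting point is the work of Ren--Wang--Xiao \cite{RWX}, where $\psi$ lies between two positive constants and is nondecreasing in $x_{n+1}$. They obtain a strictly convex solution when $\psi^{-1/k}$ satisfies a convexity condition in $X$, and a $k$-convex solution when $k=n-1,n-2$ and $\psi$ is independent of $\nu$.

The difficulty peculiar to Lorentzian signature is that a solution may become null. For mean curvature, Bartnik--Simon \cite{BS} discovered that a bound on the curvature itself, with no control of its derivatives, is enough to rule this out in the interior. Their theory has been extended to unbounded mean curvature \cite{H,BI,BIMM}, recently in sharp form by De Filippis--Mingione \cite{DM}. For $k=n$, convexity gives the gradient bound \cite{BaSc}. For $2\le k\le n-1$, the gradient estimates in \cite{Ba1,Ba2,G} and \cite[Lemma 14]{RWX} come from differentiating the equation, so they depend on the derivatives of $\psi$. This restricts both the regularity of $\psi$ and its dependence on the normal. (See also \cite{SZ} for a special equation of Lane--Emden type.)

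We remove this restriction. It is convenient to work with the following weak notions, which have their classical meaning for spacelike $C^2$ graphs with $\ka\in\Gamma_k$.

\begin{defi}\label{def}
Let $u$ be weakly spacelike. A test function at $x$ is a $C^2$ function $v$, defined near $x$, with $v(x)=u(x)$ and $|Dv(x)|<1$. We call $u$ $k$-convex if $\ka[v](x)\in\Gb_k$ for every test function $v\ge u$. We write $\s_k[u]\ge\psi$ if, in addition, $\s_k(\ka[v])\ge\psi$ at $x$ for these $v$. We write $\s_k[u]\le\psi$ if $\s_k(\ka[v])\le\psi$ at $x$ for every test function $v\le u$ with $\ka[v](x)\in\Gamma_k$. Here $\psi$ is evaluated at the position and normal of the graph of $v$. A viscosity solution of \eqref{eq} satisfies both inequalities.
\end{defi}

Our first and main result is an interior spacelikeness estimate.

\begin{theo}\label{thmA}
Let $2\le k\le n$, $n/k<q\le\infty$, $0<\theta\le1$ and $\Lambda\ge0$, and let $f\ge0$ be continuous on $B_{2R}\subset\R^n$. Suppose that $u$ is weakly spacelike and $k$-convex in $B_{2R}$, and that
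\begin{equation}\label{hyp}
\s_k[u]\le f(x)+\Lambda V^k,\qquad \max_{|x|=R}u\le u(0)+(1-\theta)R.
\end{equation}
Then $|u(x)-u(y)|\le(1-\delta)|x-y|$ for all $x,y\in B_{\theta R/8}$, where
\[
\delta=c\,\theta^{4n-1}\bigl(1+R^k\Lambda+R^{k-n/q}\|f\|_{L^q(B_{2R})}\bigr)^{-N}
\]
and $c,N>0$ depend only on $n,k,q$. If $k<n$, no such estimate holds for any $q<n/k$.
\end{theo}

For a smooth $k$-convex graph one may take $f=\s_k(\ka[u])$ and $\Lambda=0$. The second condition in \eqref{hyp} says that no light ray in the graph runs from $(0,u(0))$ into the future as far as $|x|=R$. Hyperplanes of slope close to one show that some such condition is needed.

The second result solves the entire problem under growth conditions alone.

\begin{theo}\label{thmB}
Let $2\le k\le n$ and $\varphi\in C^2(\Sn)$. Let $\psi$ be a continuous function on $\R^{n+1}\times\Hn$ such that
\begin{equation}\label{window}
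c_0(1+|x|)^{-a}V^{-b}\le\psi(X,\nu)\le\Lambda(x)V^k,
\end{equation}
where $c_0>0$, $a,b\ge0$, $2a+b<k$, and $\Lambda$ is any continuous function on $\R^n$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq}--\eqref{asym} has an entire viscosity solution. Every such solution is uniformly spacelike on each ball, with a bound depending only on the ball, $n,k,\varphi$ and the data in \eqref{window}.
\item[(ii)] If $\psi$ is smooth and $k\in\{2,n-2,n-1\}$, there is a smooth, entire, spacelike solution with $\ka\in\Gamma_k$.
\end{enumerate}
\end{theo}

\begin{rema}
For smooth $\psi$, part (ii) contains the existence statement of \cite[Theorem 5]{RWX}, and it covers all $2\le k\le n-1$ when $n\le5$. For the remaining $k$ we do not prove that the solution is $C^2$. The only missing ingredient is the curvature estimate of Lemma \ref{curv}, whose global Euclidean version has been proved by Yan \cite{Yan} for $2k\ge n$ and by Yang \cite{Yang} for $2k>n$. Since $\psi$ need not be monotone, we make no claim of uniqueness.
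\end{rema}

The third result shows that the range of exponents in \eqref{window} cannot be enlarged.

\begin{theo}\label{thmC}
Let $2\le k\le n$.
\begin{enumerate}
\item[(i)] If $\psi\ge cV^{l}$ with $c>0$ and $l>k$, then \eqref{eq} has no entire viscosity solution which is uniformly spacelike on each ball.
\item[(ii)] If $\psi\le C(1+|x|)^{-a}V^{-b}$ with $a,b\ge0$ and $2a+b\ge k$, then \eqref{eq} has no entire viscosity solution for which $u-|x|$ is bounded below.
\end{enumerate}
\end{theo}

To prove Theorem \ref{thmA} we compare $u$ at two points, as in the method of Ishii--Lions \cite{IL}. At an extremal pair the chord of the graph may be almost null. We rescale along it, and obtain an equation whose coefficients are bounded no matter how close to null the chord is. A negative principal curvature appears at the upper end of the chord. It forces the curvature at the lower end strictly into $\Gamma_k$, and an Alexandrov type area argument turns this into a lower bound for an integral of $\s_k$.

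The use of a negative direction goes back to Trudinger \cite{Tr} and Chou--Wang \cite{CW}. The work closest to ours is the gradient potential estimate for $\s_k(D^2u)=\mu$ of Liu--Ma--Zang \cite{LMZ}, found independently by He (see the note in \cite{LMZ}). It also starts from a two-point argument with a negative direction. It then relies on sums of $k$-convex functions being $k$-convex, which is not true for curvature operators.

Section \ref{pre} fixes notation and introduces the rescaling. Section \ref{dir} treats an auxiliary Dirichlet problem by known methods and is needed only for Theorem \ref{thmB}(ii). Section \ref{loc}, the core of the paper, proves the estimate in Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{ex}. Section \ref{rad} contains the examples behind Theorem \ref{thmC} and the last assertion of Theorem \ref{thmA}.

\section{Preliminaries}\label{pre}

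\subsection{Spacelike graphs and the cone $\Gamma_k$}
A spacelike graph has metric $\delta_{ij}-D_iuD_ju$ and second fundamental form $VD_{ij}u$. In an orthonormal frame in which $h_{ij}=\ka_i\delta_{ij}$ at a given point, the structure equations give
\begin{equation}\label{str}
\begin{gathered}
\nabla_{ii}u=V\ka_i,\qquad \nabla_{ii}V=V\ka_i^2+\sum\nolimits_l h_{iil}\nabla_lu,\\
\nabla_{ii}\tfrac12\langle X,X\rangle=1+\ka_i\langle X,\nu\rangle,\qquad
h_{11ii}=h_{ii11}+\ka_1\ka_i^2-\ka_1^2\ka_i.
\end{gathered}
\end{equation}

We say that a symmetric matrix lies in $\Gamma_k$ if its eigenvalues do. The cone $\Gamma_k$ is convex, symmetric, contained in $\Gamma_1$, and invariant under the addition of nonnegative matrices. The function $\s_k^{1/k}$ is concave on it \cite{CNS3}. Together with Maclaurin's inequality this gives
\begin{equation}\label{super}
A+P\in\Gamma_k,\qquad \s_k(A+P)\ge\s_k(P)\ge(\det P)^{k/n}
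\end{equation}
whenever $A\in\Gb_k$ and $P>0$.

\begin{lemm}\label{alg}
Let $A\in\Gb_k$ have smallest eigenvalue $-\mu<0$, and let $0<t\le1/\mu$. Then
\[
A+tA^2-\frac{t\mu^2}{4n}I\in\Gb_k.
\]
\end{lemm}

\begin{proof}
Let $\lambda$ be the vector of eigenvalues, with $\lambda_n=-\mu$. Put $\lambda^2=(\lambda_i^2)_i$ and $\beta=t\mu^2/4\le\mu/4$. It suffices to show that $\lambda+t\lambda^2-\beta e_i\in\Gb_k$ for each $i$, and to average over $i$.

If $\lambda_i\le-\mu/2$, this vector is at least $\lambda$ in each component. Otherwise $\lambda_i-\lambda_n>\beta$. Then $\lambda+\beta(e_n-e_i)$ lies on the segment from $\lambda$ to the vector obtained by exchanging $\lambda_i$ and $\lambda_n$, so it belongs to $\Gb_k$. Since $t\lambda_n^2\ge\beta$, our vector is at least $\lambda+\beta(e_n-e_i)$ in each component.
\end{proof}

\subsection{Rescaling along an almost null direction}
Fix a base point $x_0$, a length $s>0$ and a number $0<m\le1$. Writing $\xi=(\xi',\xi_n)$, define $w$ by
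\begin{equation}\label{resc}
x=x_0+s(\sqrt m\,\xi',\xi_n),\qquad u(x)=u(x_0)+s\bigl((1-m)\xi_n+m\,w(\xi)\bigr).
\end{equation}
This is an affine substitute for a boost followed by a dilation. For $|p|\le1/4$ and $0\le m\le1$, set
\[
S(p)=\bigl(I-p\otimes p+(1-m)(e_n-p)\otimes(e_n-p)\bigr)^{-1/2}.
\]
With a constant $C$ \emph{independent of $m$}, we have
\begin{equation}\label{S}
C^{-1}I\le S(p)\le CI,\qquad |S(p)-S(\tilde p)|\le C|p-\tilde p|.
\end{equation}

\begin{lemm}\label{rescale}
Suppose that $u$ is $k$-convex and $\s_k[u]\le f+\Lambda V^k$. Put $\tilde f(\xi)=s^k(2^km^{k/2}f(x)+\Lambda)$. Let $v\in C^2$ touch $w$ at $\xi$, with $|Dv(\xi)|\le1/4$, and let $A=S(Dv)\,D^2v\,S(Dv)$ at $\xi$.
\begin{enumerate}
\item[(a)] If $v\ge w$, then $A\in\Gb_k$.
\item[(b)] If $v\le w$ and $A\in\Gamma_k$, then $\s_k(A)\le\tilde f(\xi)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\hat v$ correspond to $v$ under \eqref{resc}, and let $p=Dv(\xi)$. Then $D\hat v=(\sqrt m\,p',1-m+mp_n)$, so
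\[
1-|D\hat v|^2=m\bigl(1-|p|^2+(1-m)(1-p_n)^2\bigr)\in(0,4m).
\]
Thus $\hat v$ is a test function for $u$, and $V^{-1}\le2\sqrt m$. In the coordinates $\xi$, the metric of its graph is
\[
s^2\bigl[m|d\xi'|^2+d\xi_n^2-(d\xi_n-m(d\xi_n-dv))^2\bigr]
=s^2m\bigl[|d\xi|^2-dv^2+(1-m)(d\xi_n-dv)^2\bigr],
\]
which is $s^2m\,S(p)^{-2}$. The second fundamental form is $Vsm\,D^2v$. Hence $\ka[\hat v]$ consists of the eigenvalues of $(V/s)A$, and both statements follow from Definition \ref{def}.
\end{proof}

\subsection{Radial graphs}\label{radial}
Let $\mu(r)>0$ be a smooth function of $r^2$, put $z=r\mu$, and let $U'=z/\sqrt{1+z^2}$. The graph of $U(|x|)$ is smooth and spacelike, and
\begin{equation}\label{radf}
\begin{gathered}
V=\sqrt{1+z^2},\qquad \tfrac12V^{-2}\le1-U'\le V^{-2},\qquad \ka=(z',\mu,\dots,\mu),\\
\s_k(\ka)=\tbinom{n-1}{k-1}z'\mu^{k-1}+\tbinom{n-1}{k}\mu^k .
\end{gathered}
\end{equation}

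\section{The Dirichlet problem}\label{dir}

In this section $k\ge2$ and $k\in\{2,n-2,n-1\}$. Solutions are smooth and spacelike, with $\ka\in\Gamma_k$.

\subsection{$C^2$ global and Pogorelov type estimates}

\begin{lemm}\label{curv}
Let $u$ solve \eqref{eq} in a bounded, uniformly convex domain $\Omega$ and be constant on $\p\Omega$.
\begin{enumerate}
\item[(i)] $\ka_{\max}\le C$ in $\Omega$, where $C$ may also depend on $\max_{\p\Omega}\ka_{\max}$.
\item[(ii)] If $s<u|_{\p\Omega}$, then $(s-u)^\beta\ka_{\max}\le C$ in $\{u<s\}$.
\end{enumerate}
The constants depend on $n$, $k$, $s$, and on bounds for $|X|$ and $V$, over $\Omega$ in (i) and over $\{u<s\}$ in (ii). They also depend on the positive lower bound and the $C^2$ norm of $\psi$ on the compact set determined by these bounds.
\end{lemm}

\begin{proof}
For $k=n-1$, $n\ge3$, and for $k=n-2$, $n\ge5$, this is \cite[Lemmas 12 and 16]{RWX}. Both are proved there for general $\psi(X,\nu)$, by maximum principle computations which do not involve the shape of the domain. For $k=2$ we give the argument, which follows \cite{U,CW}.

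Let $\eta=1$ in (i) and $\eta=s-u$ in (ii). Let $\chi=\frac12\langle X,X\rangle$, and let $\beta\ge B\ge1$ be constants to be chosen. Consider an interior maximum of $\log\ka_1+\beta\log\eta+B\chi$, where $\ka_1\ge\dots\ge\ka_n$ and, as we may assume, $\ka_1\ge1$. As usual we replace $\ka_1$ by $h_{11}$ in a diagonalizing frame.

Write $F^{i}=\s_1-\ka_i$ and $\mathcal F=\sum F^i$. Since $\sum\ka_i^2<\s_1^2$, we have $\mathcal F\ge\ka_1$, and $F^i\ge c\mathcal F$ for $i>1$. At the maximum point,
\[
w_i:=\frac{h_{11i}}{\ka_1}=-\beta\frac{\eta_i}\eta-B\chi_i,\qquad |w_i|\le\frac{C\beta}\eta.
\]
Differentiating the equation twice and using the concavity of $\s_2^{1/2}$ gives
\[
\sum F^ih_{ii11}\ge2\sum_{i>1}h_{11i}^2-C\ka_1^2-C\sum|h_{11i}|.
\]
By \eqref{str}, the second derivative test therefore yields
\[
\sum F^i\ka_i^2+B\mathcal F+2\ka_1\sum_{i>1}w_i^2\le\sum F^i\Bigl(w_i^2+\beta\frac{\eta_i^2}{\eta^2}\Bigr)+C\ka_1+\frac{C\beta}\eta,
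\]
with $C$ independent of $B$ and $\beta$. Fix $B=2C+2$. If $\eta\ka_1\ge C\beta$, the last two terms are at most $B\mathcal F/2$. Each bracket is at most $C\beta^2/\eta^2$.

If $|\ka_i|\ge\ka_1/(2n)$ for some $i>1$, the left side is at least $c\ka_1^2\mathcal F$, and so $\eta\ka_1\le C\beta$. Otherwise, for $i>1$,
\[
F^i\le\tfrac32\ka_1,\qquad \beta\eta_i^2/\eta^2\le(2w_i^2+CB^2)/\beta .
\]
For large $\beta$ the terms with $i>1$ on the right are then absorbed. What remains is $F^1\ka_1^2\le C\beta^2F^1/\eta^2$. In every case $\eta\ka_1$ is bounded at the maximum point, which proves the lemma.
\end{proof}

\subsection{Existence}

\begin{prop}\label{dirichlet}
Let $\Omega$ be smooth, bounded and uniformly convex. Let $\psi>0$ be smooth, and equal to a constant $c_0$ whenever $(x,\nu)$ lies outside a fixed compact subset of $\Omega\times\Hn$. Then \eqref{eq} has a solution $u\in C^\infty(\overline\Omega)$ with any given constant boundary value.
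\end{prop}

\begin{proof}
We may take the boundary value to be $0$. We estimate the solutions for $\psi_t=(1-t)c_0+t\psi$, $0\le t\le1$. Since $\s_1>0$ and $u$ is spacelike, $-\operatorname{diam}\Omega\le u\le0$. Hence $\psi_t$ stays between two positive constants.

\emph{$C^1$ estimate.} At a boundary point, take a tangent ball $B_r(y)$ and compare $u$ with the hyperboloid $\sqrt{\ell^2+|x-y|^2}-\sqrt{\ell^2+r^2}$. It is a lower barrier if the ball contains $\Omega$ and $\ell$ is small. It is an upper barrier if the ball lies in $\Omega$ and $\ell$ is large. Thus $c\le|Du|\le1-c$ on $\p\Omega$. Where $V$ is large, $\psi_t$ is constant, and \eqref{str} gives $\sum\s_k^{ii}\nabla_{ii}V=V\sum\s_k^{ii}\ka_i^2>0$. So $V\le C$ in $\Omega$.

\emph{$C^2$ boundary estimate.} We use the barrier of \cite{CNS5} and \cite[Lemma 11]{RWX}. Place a boundary point at the origin, with inner normal $e_n$ and $\p\Omega$ given by $x_n=\frac12\sum\lambda_ix_i^2+O(|x'|^3)$. For small $\beta$, the equation in $\Omega_\beta=\Omega\cap\{x_n<\beta\}$ is $\s_k=c_0$. Let $L$ be its linearization, and let $T_i=\p_i+\lambda_i(x_i\p_n-x_n\p_i)$ for $i<n$. Dilations, boosts and rigid motions give
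\[
L(x\cdot Du-u)=kc_0,\qquad L(x_n-uu_n)=0,\qquad L(T_iu)=0 .
\]
So $w=x\cdot Du-u-\beta^{-1}(x_n-uu_n)$ satisfies $Lw>0$. For small $\beta$ we have $w\le-|x'|^2$ on $\p\Omega\cap\p\Omega_\beta$, and $w\le C\sqrt\beta-c\le-c/2$ on $\{x_n=\beta\}$. Also $|T_iu|\le C|x'|^2$ on $\p\Omega$. Hence $Aw\pm T_iu\le0$ in $\Omega_\beta$ for large $A$, with equality at $0$. This bounds $u_{in}(0)$.

The tangential Hessian at $0$ is $|Du|\operatorname{diag}(\lambda_i)$, which lies between $cI$ and $CI$. The equation is linear in $u_{nn}(0)$ with a coefficient bounded below, so $u_{nn}(0)$ is bounded too.

\emph{Conclusion.} Lemma \ref{curv}(i) now bounds $D^2u$ in $\overline\Omega$. The Evans--Krylov and Schauder estimates \cite{GT} bound all higher derivatives. For $t=0$ the solution is unique and the linearization is invertible, by the maximum principle. A solution for $t=0$ exists by the continuity method along a path of uniformly convex domains starting at a ball, where it is a hyperboloid. The degree \cite{LiY} is therefore $\pm1$, and there is a solution for $t=1$.
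\end{proof}

\section{The local estimates}\label{loc}

By dilation, it suffices to prove the estimate of Theorem \ref{thmA} for $R=1$. We keep its hypotheses and set
\[
K=\Lambda+\|f\|_{L^q(B_2)},\qquad \alpha=\frac{k-n/q}{5k}\in\Bigl(0,\frac15\Bigr].
\]
In this section $c$ and $C$ depend only on $n,k,q$.

\subsection{A first gap estimate}
The next lemma uses only that the mean curvature is nonnegative. It is a form of the barrier argument of \cite{BS}.

\begin{lemm}\label{gap}
If $|y|\le\theta/4$ and $|x-y|\le3/2$, then
\[
u(x)-u(y)\le|x-y|-\frac{\theta}{n4^n}|x-y|^{2n}.
\]
\end{lemm}

\begin{proof}
Let $U(r)=r-\theta r^{2n}/(n4^n)$. For $0<r\le3/2$ we have $U'=1-m$ with $0<m<1$, and $U''=-(2n-1)m/r$. The graph of $U(|x-y|)$ therefore satisfies
\[
\s_1=V^3\Bigl(U''+\frac{n-1}rU'(1-U'^2)\Bigr)\le V^3\frac mr\bigl(-(2n-1)+2(n-1)\bigr)<0 .
\]
So $u(x)-u(y)-U(|x-y|)$ has no local maximum in $0<|x-y|<3/2$. It vanishes at $x=y$. If $|x-y|=3/2$, then $|x|\ge1$, and \eqref{hyp} gives
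\[
u(x)\le u(0)+|x|-\theta\le u(y)+\tfrac32-\tfrac\theta2\le u(y)+U(\tfrac32).\qedhere
\]
\end{proof}

\subsection{The two-point lemma}
For $0<m\le1$, $0<\ep\le1$ and $|z-e_n|\le1/4$, put
\begin{equation}\label{W}
|z|_m=\bigl(m|z'|^2+z_n^2\bigr)^{1/2},\qquad
W(z)=\frac{(1-m)|z'|^2}{|z|_m+z_n}-\ep\bigl(|z|_m^{1+\alpha}-1\bigr).
\end{equation}
The $C^2$ norm of $W$ is bounded independently of $m$ and $\ep$. Moreover $W(e_n)=0$ and $|DW(e_n)|\le2\ep$. The first term of $W$ is homogeneous of degree one, so
\begin{equation}\label{neg}
D^2W(z)[z,z]=-\alpha(1+\alpha)\ep|z|_m^{1+\alpha}\le-\alpha\ep/2 .
\end{equation}

\begin{lemm}\label{two}
There are constants $\rho\le1/8$, $\ep_0$ and $c_1$, positive and depending only on $n,k,q$, with the following property. Let $0<m\le1$ and $0<\ep\le\ep_0$. Let $w_1,w_2,\tilde f$ be continuous on $\overline B_{2\rho}$, with $w_1(0)=w_2(0)=0$ and $\tilde f\ge0$. Suppose that $w_1$ satisfies (a) and $w_2$ satisfies (b) of Lemma \ref{rescale}, and that
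\begin{equation}\label{twohyp}
w_1(\xi)-w_2(\eta)\le W(e_n+\xi-\eta)+c_1\ep^2\qquad\text{for }|\xi|,|\eta|\le\rho .
\end{equation}
Then $\|\tilde f\|_{L^{n/k}(B_\rho)}\ge c_1\ep^{4k}$.
\end{lemm}

\begin{proof}
Fix $\rho$ and $\ep_0$ so small that $|DW|\le1/8$ for $|z-e_n|\le2\rho$. Let $\tau=c_2\ep^2$, with $c_2\le1/8$ to be chosen, and require $c_1\le c_2\rho^2/4$. Until $c_2$ is fixed, the constants $c,C$ do not depend on it.

\emph{Step 1: the contact set.} Replace $w_1$ by a sup-convolution and $w_2$ by an inf-convolution \cite[Appendix]{CIL}. Denote by $o(1)$ any error which tends to zero uniformly with the regularization parameter. Now $w_1$ and $-w_2$ are semiconvex, $w_1(0)\ge0\ge w_2(0)$, and \eqref{twohyp} holds up to $o(1)$. At almost every point of $B_\rho$ the new functions are twice differentiable. Their first and second derivatives there form a superjet of the original $w_1$, respectively a subjet of the original $w_2$, at a point at distance $o(1)$. So (a) and (b) hold almost everywhere with $v=w_1$ and $v=w_2$ respectively, and with $\tilde f+o(1)$ in place of $\tilde f$.

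On the ball $|(\xi,\eta)|\le\rho$ of $\R^{2n}$, consider the semiconvex function
\[
\Theta(\xi,\eta)=w_1(\xi)-w_2(\eta)-W(e_n+\xi-\eta)-\tau(|\xi|^2+|\eta|^2).
\]
We have $\Theta(0)\ge0$, while $\Theta\le-\tau\rho^2/2$ on the boundary. So for each $\zeta\in\R^{2n}$ with $|\zeta|<\tau\rho/2$, the function $\Theta-\zeta\cdot(\xi,\eta)$ attains its maximum only in the interior. Let $\mathcal C$ be the set of all these maximum points. By semiconvexity $D\Theta$ is locally Lipschitz on $\mathcal C$, and its image contains every such $\zeta$. As in the Alexandrov maximum principle \cite[Chapter 3]{CC}, the area formula gives
\begin{equation}\label{abp}
c\,\tau^{2n}\le\int_{\mathcal C}\det(-D^2\Theta)\,d\xi\,d\eta .
\end{equation}

\emph{Step 2: the Jacobian.} Take a point of $\mathcal C$ at which the almost everywhere statements hold and $\det(-D^2\Theta)>0$. The gradients $p_1=Dw_1(\xi)$ and $p_2=Dw_2(\eta)$ are both within $\tau$ of $DW$. Hence $|p_i|\le1/4$, and the matrices $S_i=S(p_i)$ satisfy $|S_1-S_2|\le C\tau$ by \eqref{S}. Put
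\[
Y_1=D^2w_1-2\tau I,\qquad Y_2=D^2w_2+2\tau I,\qquad Z=D^2W.
\]
Then
\[
-D^2\Theta=\begin{pmatrix}Z-Y_1&-Z\\-Z&Z+Y_2\end{pmatrix}>0 .
\]
So $T=Z-Y_1$ and the Schur complement $P=Z+Y_2-ZT^{-1}Z$ are positive definite, and $\det(-D^2\Theta)=\det T\det P$. Substituting $Z=T+Y_1$ gives the identity
\begin{equation}\label{schur}
Y_2=Y_1+Y_1T^{-1}Y_1+P.
\end{equation}

By (a), the matrix $A=S_1D^2w_1S_1$ lies in $\Gb_k$, so its trace is nonnegative. Since $Y_1<Z$, we also have $A\le CI$. It follows that
\[
|A|+|Y_1|\le C,\qquad 0<T\le CI .
\]
Consequently $\tilde A=S_2Y_1S_2$ satisfies $|\tilde A-A|\le C\tau$. By $Y_1<Z$ and \eqref{neg}, $\tilde A$ has an eigenvalue below $-c\ep$. If $c_2$ is small, the same holds for $A$ with half the constant. Moreover,
\[
S_2Y_1T^{-1}Y_1S_2=\tilde A(S_2TS_2)^{-1}\tilde A\ge t\tilde A^2\ge tA^2-C\tau I
\]
for a constant $t>0$ depending only on $n,k,q$. We take $t$ so small that Lemma \ref{alg} applies to $A$. From \eqref{schur} and that lemma,
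\[
S_2D^2w_2S_2\ge A+tA^2+S_2PS_2-C\tau I=A_0+(c\ep^2-C\tau)I+S_2PS_2
\]
with $A_0\in\Gb_k$. We now fix $c_2$ so small that $C\tau\le c\ep^2/2$. Then
\begin{equation}\label{inside}
S_2D^2w_2S_2\ge A_0+\tfrac c2\ep^2I+S_2PS_2 .
\end{equation}
By \eqref{super}, the left side lies in $\Gamma_k$, and its $\s_k$ is at least $c(\det P)^{k/n}$. Property (b) and $\det T\le C$ now give
\[
\det(-D^2\Theta)\le C\det P\le C\bigl(\tilde f(\eta)+o(1)\bigr)^{n/k}.
\]

\emph{Step 3: conclusion.} Insert this in \eqref{abp} and let the regularization parameter tend to zero. We obtain $\ep^{4n}\le C\int_{B_\rho}\tilde f^{\,n/k}$. This is the assertion, after decreasing $c_1$.
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{thmA}}
Let $d(y)=\theta/4-|y|$ and $M=4n-2$, and fix $\varsigma>0$. On the set where $d(y)>0$ and $0<|x-y|\le3/2$, consider
\[
\Phi(x,y)=\frac{|x-y|+\varsigma-u(x)+u(y)}{d(y)^M\bigl(|x-y|+|x-y|^{1+\alpha}\bigr)} .
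\]
The numerator is at least $\varsigma$, so $\Phi\to\infty$ as $d(y)\to0$ or $|x-y|\to0$. Thus $\Phi$ attains a minimum $L>0$ at some pair $(x_0,y_0)$. We will prove that, independently of $\varsigma$,
\begin{equation}\label{goal}
L\ge c\,\theta(1+K)^{-N},\qquad N=\frac{2n-1}{k\alpha}.
\end{equation}
This suffices. Indeed, for $x,y\in B_{\theta/8}$ we have
\[
|x-y|+\varsigma-u(x)+u(y)\ge L(\theta/8)^M|x-y|,
\]
and we let $\varsigma\to0$.

Set
\[
s=|x_0-y_0|,\qquad d_0=d(y_0),\qquad m=Ld_0^M,\qquad \ep=s^\alpha .
\]
If $m\ge1$, then $L\ge1$ and we are done, so assume $m<1$. Lemma \ref{gap} gives
\[
L\ge c\,\theta s^{2n-1}d_0^{-M}.
\]
Let $c_*>0$ be a small constant. If $s\ge c_*d_0^2$, or if $\ep^k\ge c_*/(1+K)$, this inequality implies \eqref{goal}. It remains to exclude the case
\begin{equation}\label{small}
s<c_*d_0^2,\qquad \ep^k<\frac{c_*}{1+K}.
\end{equation}

Assume \eqref{small}. For small $c_*$ we have $\ep\le\ep_0$ and $s\le d_0$. Since $2\alpha<1/2$, we also have
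\begin{equation}\label{err}
s/d_0\le\sqrt{c_*s}\le\sqrt{c_*}\,\ep^2 .
\end{equation}
Rotate the coordinates so that $x_0-y_0=se_n$. Let $w_1$ and $w_2$ be the rescalings \eqref{resc} of $u$ at $x_0$ and at $y_0$, with the same $s$ and $m$. Both are defined on $\overline B_{2\rho}$.

For $|\xi|,|\eta|\le\rho$, let $x,y$ be the corresponding points and let $z=e_n+\xi-\eta$. Then $|x-y|=s|z|_m$, and $(x,y)$ is in the domain of $\Phi$. Moreover $Ld(y)^M\ge m(1-Ms/d_0)$. The inequality $\Phi\ge L$ reads
\[
u(x)-u(y)-\varsigma\le s|z|_m-Ld(y)^Ms\bigl(|z|_m+\ep|z|_m^{1+\alpha}\bigr),
\]
with equality at $\xi=\eta=0$. Subtracting that equality and dividing by $s$, we get
\begin{multline*}
(1-m)(z_n-1)+m\bigl(w_1(\xi)-w_2(\eta)\bigr)\\
\le(1-m)(|z|_m-1)-m\ep\bigl(|z|_m^{1+\alpha}-1\bigr)+Cm\frac s{d_0}.
\end{multline*}
Now $|z|_m-z_n=m|z'|^2/(|z|_m+z_n)$, so the factor $m$ cancels. With \eqref{err} we find
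\[
w_1(\xi)-w_2(\eta)\le W(z)+C\sqrt{c_*}\,\ep^2 .
\]
For small $c_*$ this is \eqref{twohyp}. Lemmas \ref{rescale} and \ref{two} then give $\|\tilde f\|_{L^{n/k}(B_\rho)}\ge c_1\ep^{4k}$.

On the other hand, the map $\eta\mapsto y$ has Jacobian $s^nm^{(n-1)/2}$. By H\"older's inequality,
\[
\|\tilde f\|_{L^{n/k}(B_\rho)}\le Cs^{k-n/q}\,m^{\frac12\left(k-\frac{n-1}q\right)}\|f\|_{L^q(B_2)}+C\Lambda s^k\le CK\ep^{5k}.
\]
Here we used $m,s\le1$, $q>n/k$ and $s^{k-n/q}=\ep^{5k}$. Thus $c_1\le CK\ep^k\le Cc_*$, which is false for small $c_*$. This proves \eqref{goal}. \qed

\begin{rema}
Let $u$ be $k$-convex with $\s_k[u]\le f+\Lambda V^k$ in a convex domain $\Omega$. Then for each $x_0\in\Omega$, either $u$ is uniformly spacelike near $x_0$, or there is a unit vector $e$ with $u(x_0+te)=u(x_0)+t$ for all $t\ge0$ such that $x_0+te\in\Omega$.

Indeed, if the first alternative fails, Theorem \ref{thmA} produces a future light segment starting at $x_0$. If it ended inside $\Omega$, the same argument would produce another one starting at its endpoint. The Lipschitz bound forces the two segments to have the same direction.
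\end{rema}

\begin{rema}
Let $\Gamma$ be any open, convex, symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $F>0$ be symmetric, concave and homogeneous of degree one on $\Gamma$, for example $(\s_k/\s_l)^{1/(k-l)}$ on $\Gamma_k$. The estimate of Theorem \ref{thmA} also holds under the conditions $\ka\in\overline\Gamma$ and $F(\ka)\le\Lambda V$, with $1+R\Lambda$ in the bracket and constants depending also on $F(1,\dots,1)$.

To see this, note that the argument up to \eqref{inside} uses only these properties of the cone. Take $\alpha=1/5$. At a single contact point, \eqref{inside} gives $c\ep^2\le\Lambda s=\Lambda\ep^5$, which is impossible when $(1+\Lambda)\ep^3$ is small.
\end{rema}

\section{The existence results}\label{ex}

We assume the hypotheses of Theorem \ref{thmB}. Enlarging $\Lambda$, we may suppose $\Lambda\ge c_0$, so that the constant function $c_0$ also satisfies \eqref{window}.

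\subsection{Constructing barriers}
Following Treibergs \cite{T}, we take envelopes of translated radial graphs. For $\omega\in\Sn$ and large $M$, the functions
\[
\omega'\mapsto\varphi(\omega)+\nabla\varphi(\omega)\cdot\omega'\pm M(1-\omega\cdot\omega')=:t^\pm_\omega-y^\pm_\omega\cdot\omega'
\]
on $\Sn$ touch $\varphi$ at $\omega$, from above and from below respectively. Fix $r_0$ with $|y_\omega^\pm|\le r_0$ for all $\omega$. We choose two profiles as in Subsection \ref{radial}.

Let $\gamma=(a+b)/(k+b)$. The condition $2a+b<k$ means exactly that $\gamma<1/2$. Take $\mu_+=\epsilon(1+r^2)^{-\gamma/2}$ with $\epsilon\le1$. Then $0<z'\le\mu_+$ and $V^2\le2(1+r^2)^{1-\gamma}$. Since $k\gamma=a+b(1-\gamma)$, formula \eqref{radf} gives, for small $\epsilon$,
\[
\s_k(\ka[U_+])\le\tbinom nk\epsilon^k(1+r^2)^{-k\gamma/2}<c_0(1+r_0+r)^{-a}V^{-b}.
\]

Next let $\hat\Lambda(r)=\max_{|x|\le r+r_0}\Lambda$. Take $\mu_-=\exp(g(r^2))$, with $g\ge0$ smooth and growing so fast that $\mu_-^k>2^k\hat\Lambda$ and $\mu_-'\ge2^kr^{k-1}\hat\Lambda\mu_-$. Then
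\[
\s_k(\ka[U_-])\ge\mu_-^k\Bigl(1+\frac{r\mu_-'}{\mu_-}\Bigr)>2^k\hat\Lambda\,(1+r^k\mu_-^k)\ge\hat\Lambda V^k .
\]

Both graphs are strictly convex. Since $\gamma<1/2$, both functions $1-U_\pm'$ are integrable, and we normalize by $U_\pm(r)=r+\int_r^\infty(1-U_\pm')$. From $\mu_+\le\mu_-$ we get $r<U_-\le U_+$. Define
\[
W^\pm_\omega(x)=t^\pm_\omega+U_\pm(|x-y^\pm_\omega|),\qquad \lu=\sup_\omega W^-_\omega,\qquad\uu=\inf_\omega W^+_\omega .
\]
Every vertical translate of $W^-_\omega$ is a strict subsolution, and every vertical translate of $W^+_\omega$ is a strict supersolution, for \emph{every} $\psi$ satisfying \eqref{window}.

\begin{lemm}\label{bar}
The functions $\lu\le\uu$ are weakly spacelike and satisfy \eqref{asym}, and $\lu$ is convex. For each $x_0\in\R^n$ there are $R>0$ and $\theta\in(0,1]$ such that
\begin{equation}\label{bargap}
\max_{|x-x_0|=R}\uu\le\lu(x_0)+(1-2\theta)R .
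\end{equation}
\end{lemm}

\begin{proof}
If $t^--y^-\cdot\omega'\le t^+-y^+\cdot\omega'$ on $\Sn$, then $t^+-t^-\ge|y^+-y^-|$. As $U_-\le U_+$ and $|U_+'|\le1$, every $W^-$ lies below every $W^+$. Choosing $\omega=x/|x|$ shows that
\[
|x|+\varphi(\omega)-o(1)\le\lu(x)\le\uu(x)\le|x|+\varphi(\omega)+o(1).
\]
In particular, $\max_{|x-x_0|=R}\uu-R$ tends to $\max_\omega(x_0\cdot\omega+\varphi(\omega))$ as $R\to\infty$. This limit is less than $\lu(x_0)$, because for each $\omega$,
\[
\lu(x_0)>t^-_\omega+|x_0-y^-_\omega|\ge x_0\cdot\omega+\varphi(\omega).
\]
So \eqref{bargap} holds for large $R$ and small $\theta$.
\end{proof}

By \eqref{bargap}, Theorem \ref{thmA} applies on $B_{2R}(x_0)$, with $f=0$, to every solution with $\lu\le u\le\uu+\theta R$. It gives
\begin{equation}\label{unif}
\operatorname{Lip}\bigl(u;B_{\theta R/8}(x_0)\bigr)\le1-\delta(x_0),
\end{equation}
where $\delta(x_0)>0$ depends on $\psi$ only through the data in \eqref{window}.

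\subsection{Proof of Theorem \ref{thmB}(i)}
We use Perron's method \cite[Section 4]{CIL}. No comparison principle is needed, because all competitors are equicontinuous. The inequalities $\s_k[\,\cdot\,]\ge\psi$ and $\s_k[\,\cdot\,]\le\psi$ are preserved under finite maxima and finite minima respectively, and under locally uniform limits. Hence $\s_k[\lu]\ge\psi$ and $\s_k[\uu]\le\psi$.

Let $u$ be the supremum of all weakly spacelike functions $v\le\uu$ on $\R^n$ with $\s_k[v]\ge\psi$. Then $u$ is weakly spacelike, $\lu\le u\le\uu$, and $\s_k[u]\ge\psi$.

Suppose that a test function $v\le u$ at $x_0$ has $\ka[v]\in\Gamma_k$ and $\s_k(\ka[v])>\psi$ there. Then $u(x_0)<\uu(x_0)$, since otherwise $v$ would contradict $\s_k[\uu]\le\psi$. For small $r$, the function
\[
\tilde v=v+r\bigl(r^2/4-|x-x_0|^2\bigr)
\]
is a spacelike classical subsolution in $B_r(x_0)$ and lies below $\uu$ there. It lies below $u$ where $|x-x_0|>r/2$. Replacing $u$ by $\max\{u,\tilde v\}$ in $B_r(x_0)$ gives a competitor which exceeds $u$ at $x_0$, a contradiction. So $u$ is a viscosity solution of \eqref{eq}--\eqref{asym}.

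Now let $u$ be any such solution. If $W^-_\omega-u$ were positive somewhere, it would attain a maximum, by \eqref{asym}. A translate of $W_\omega^-$ would then be a test function below $u$, which is impossible. The same argument applies to $u-W^+_\omega$. Hence $\lu\le u\le\uu$, and \eqref{unif} with a covering argument completes the proof. \qed

\subsection{Proof of Theorem \ref{thmB}(ii)}
For large $j$, choose a smooth, uniformly convex domain $\Omega_j$ with
\[
\{\lu\le j-1/j\}\subset\Omega_j\subset\{\lu<j\}.
\]
Choose $\chi_j\in C_c^\infty(\Omega_j\times\Hn)$ with $0\le\chi_j\le1$, such that on each compact set $\chi_j=1$ for all large $j$. The functions $\psi_j=c_0+\chi_j(x,\nu)(\psi-c_0)$ satisfy \eqref{window} with the same data. By Proposition \ref{dirichlet}, there is a smooth solution $u_j$ of $\s_k=\psi_j$ in $\Omega_j$ with boundary value $j$. Comparison with the functions $W^\pm_\omega$ gives
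\[
\lu\le u_j\le\uu+1/j\qquad\text{in }\Omega_j .
\]

By \eqref{unif}, on each compact set the functions $V$ of the graphs $u_j$ are bounded independently of large $j$. Here it is essential that Theorem \ref{thmA} involves no derivative of $\psi_j$.

Fix $s$. The sets $\{u_j<s\}$ lie in the compact set $\{\lu\le s\}$. For large $j$, therefore, $\psi_j=\psi$ near all positions and normals that occur over them. Lemma \ref{curv}(ii) bounds the principal curvatures of $u_j$ on $\{\uu<s-2\}$, uniformly in $j$. The equation is then uniformly elliptic and concave there, and the Evans--Krylov and Schauder estimates apply. Since $s$ is arbitrary, a subsequence converges smoothly on compact sets. The limit is an entire spacelike solution with $\ka\in\Gamma_k$ and $\lu\le u\le\uu$, so it satisfies \eqref{asym}. \qed

\section{The radial examples}\label{rad}

We keep the notation of Subsection \ref{radial}.

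\subsection{The exponent $n/k$}
Let $k<n$ and $q<n/k$. Choose $0<\gamma<(n-k)/k$ with $kq(1+\gamma)<n$, and let
\[
\mu_j=(r^2+j^{-2})^{-(1+\gamma)/2}.
\]
Then $-\gamma\mu_j\le z_j'\le\mu_j$. By \eqref{radf}, $\ka[U_j]\in\Gamma_k$ and $\s_k(\ka[U_j])\le Cr^{-k(1+\gamma)}$. So these curvatures are bounded in $L^q(B_2)$. Since $z_j\le r^{-\gamma}$,
\[
U_j(1)-U_j(0)\le\int_0^1(1+r^{2\gamma})^{-1/2}\,dr=:1-\theta<1 .
\]
However $z_j(1/j)\to\infty$, that is, $U_j'(1/j)\to1$. This proves the last assertion of Theorem \ref{thmA}.

\subsection{Proof of Theorem \ref{thmC}}
(i) Let $\gamma=1/(l-k)$. On $B_R$ put $\tau=1-r^2/R^2$ and $\mu=R^{-1}\tau^{-\gamma}$. Then $0<z'\le C\mu/\tau$ and $V\ge C^{-1}\tau^{-\gamma}$, with $C$ independent of $R$. Since $k\gamma+1=l\gamma$, for large $R$ we have
\[
\s_k(\ka[U])\le CR^{-k}\tau^{-l\gamma}<cV^l .
\]
Suppose $u$ is a solution which is uniformly spacelike on $\overline B_R$. As $U'\to1$ when $r\to R$, the maximum of $u-U$ over $\overline B_R$ is attained in the interior. A translate of $U$ is then a test function above $u$, which contradicts $\s_k[u]\ge cV^l$.

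(ii) Let $\mu=M(1+r^2)^{-1/4}$ with $M\ge1$. Then $z'\ge\mu/2$ and $V^2\ge(1+r^2)^{1/2}$. Since $2a+b\ge k$, for large $M$ we have
\[
\s_k(\ka[U])\ge(M/2)^k(1+r^2)^{-k/4}>C(1+r)^{-a}V^{-b}.
\]
By \eqref{radf}, $1-U'$ is not integrable, so $U(r)-r\to-\infty$. If $u-|x|$ is bounded below, then $u-U$ attains a minimum. A translate of the strictly convex function $U$ is then a test function below $u$, which contradicts $\s_k[u]\le\psi$. \qed

\end{document}
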